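\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm, width=16.5cm, hmarginratio={1:1}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cyA}{\mathfrak A}
\newcommand{\cyB}{\mathfrak B}
\newcommand{\cmn}{{\substack{\mu\\ \nu}}}
\newcommand{\nord}[1]{{:}#1{:}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{dummy}{}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\begin{document}

\title[A short proof of the Virasoro constraints]{A short proof of the Virasoro constraints for topological recursion}
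\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zhang showed that the descendent generating series of the topological recursion (TR), and its non-perturbative version, are annihilated by Virasoro operators attached to the poles of $x$.
We give a short proof of both results.
All the TR differentials are collected into one quadratic differential on the spectral curve, and the residue theorem is applied once.
The residues at the critical points vanish by parity, and those at the poles of $x$ add up to the Virasoro operator.
The only result on the topological recursion that we quote is the symmetry of its differentials.
The computation also shows that the hypothesis on the poles of $y$ is necessary.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The topological recursion of Eynard and Orantin~\cite{EO07} attaches a family of multi-differentials $\omega_{g,n}$ to a spectral curve $(\Sigma,x,y)$.
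At the zeros of $dx$, these differentials encode the ancestor invariants of a semisimple cohomological field theory (CohFT)~\cite{DOSS14}.
At the poles of $x$, they encode the TR descendent invariants of~\cite{GJZ23}, which in many cases count geometric objects, such as dessins d'enfants~\cite{KZ15}.
Guo and Zhang~\cite{GZ25} proved Virasoro constraints for the generating series of the TR descendents and for its non-perturbative analogue.
In this paper we give a simpler proof of these two theorems, under the same hypotheses.

\subsection{Topological recursion}

Let $\Sigma$ be a compact connected Riemann surface of genus $\mathfrak g$, with a symplectic basis of cycles $\{\cyA_j,\cyB_j\}$, and let $B$ be the Bergman kernel normalized on the $\cyA$-cycles.
Throughout, $x$ and $y$ are meromorphic functions on $\Sigma$, and $x$ is non-constant.
The poles $b_i$ of $x$ are the \emph{boundary points}, and the zeros $z^\beta$ of $dx$ are the \emph{critical points}.
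We assume that each $z^\beta$ is a simple zero of $dx$, and that $y$ is holomorphic with $dy\neq0$ there.
The local involution near $z^\beta$ that preserves $x$ is written $z\mapsto\bar z$.

\begin{definition}
Put $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. For $2g-1+n>0$, put
\begin{equation}\label{eqn:TR}
\omega_{g,n+1}(z_0,z_{[n]})=\sum_\beta\Res_{z=z^\beta}
\frac{\int_{\bar z}^{z}B(z_0,\cdot)}{2(y(z)-y(\bar z))\,dx(z)}\,\cR_{g,n}(z;z_{[n]}),
\end{equation}
where $[n]=\{1,\dots,n\}$ and
$$
\cR_{g,n}(z;z_{[n]})=\omega_{g-1,n+2}(z,\bar z,z_{[n]})
+\sum^{\prime}_{\substack{g_1+g_2=g\\ I\sqcup J=[n]}}\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(\bar z,z_J).
$$
The first term is absent for $g=0$, and the prime means that products containing $\omega_{0,1}$ are left out.
\end{definition}

We use one theorem about this recursion: \emph{each $\omega_{g,n}$ is symmetric in its $n$ arguments}~\cite[Theorem 4.6]{EO07}.

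Let $r_i$ be the order of the pole of $x$ at $b_i$, and choose $\lambda_i$ near $b_i$ with $x=\lambda_i^{r_i}$.
For $n\geq1$, the \emph{TR descendent invariants} are defined by the expansion at $(b_{i_1},\dots,b_{i_n})$,
\begin{equation}\label{eqn:descendents}
\omega_{g,n}=\omega_{g,n}^{\rm sing}+\sum_{k_1,\dots,k_n\geq1}\<\alpha^{i_1}_{k_1},\dots,\alpha^{i_n}_{k_n}\>_{g,n}
\prod_{a=1}^n\frac{d\lambda_{i_a}(z_a)^{-k_a}}{k_a}.
\end{equation}
Here $\omega_{0,1}^{\rm sing}=\sum_{k\geq0}v^i_k\lambda_i^{k-1}d\lambda_i$ is the polar part of $y\,dx$ at $b_i$, which defines the constants $v_k^i$.
The term $\omega_{0,2}^{\rm sing}$ is $d\lambda_i(z_1)d\lambda_i(z_2)/(\lambda_i(z_1)-\lambda_i(z_2))^2$ if $i_1=i_2=i$.
In all other cases $\omega_{g,n}^{\rm sing}=0$.
The descendent generating series is
$$
Z({\bf p};\hbar)=\exp\bigg(\sum_{g,n\geq0}\frac{\hbar^{2g-2}}{n!}\sum_{\substack{i_1,\dots,i_n\\ k_1,\dots,k_n\geq1}}
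\<\alpha^{i_1}_{k_1},\dots,\alpha^{i_n}_{k_n}\>_{g,n}\frac{p^{i_1}_{k_1}\cdots p^{i_n}_{k_n}}{k_1\cdots k_n}\bigg).
$$
The terms with $n=0$ are constants $\omega_{g,0}$, $g\geq2$, whose values will play no role.

\subsection{Descendent Virasoro constraints}

Set $p_0^i=0$ and $\tilde p^i_k=p^i_k-v^i_k$ for $k\geq0$. For $m\geq-1$, let
$$
c_m=-\sum_{q:\,x(q)=0}\Res_{q}\,x^{m+1}y^2dx,
$$
and define
\begin{align*}
\cL_m={}&\frac{c_m}{2\hbar^2}
+\frac{\delta_{m,-1}}{2\hbar^2}\sum_i\frac1{r_i}\sum_{a=0}^{r_i}\tilde p^i_a\tilde p^i_{r_i-a}
+\delta_{m,0}\sum_i\bigg(\frac{(v_0^i)^2}{2\hbar^2r_i}+\frac{r_i^2-1}{24r_i}\bigg)\\
&+\sum_i\frac1{r_i}\sum_{k\geq0}(r_im+k)\,\tilde p^i_k\frac{\pd}{\pd p^i_{r_im+k}}
+\frac{\hbar^2}{2}\sum_i\frac1{r_i}\sum_{k+l=r_im}kl\frac{\pd^2}{\pd p^i_k\pd p^i_l},
\end{align*}
where only derivatives with positive subscripts are kept.
The following two results are Theorems 1 and 2 of~\cite{GZ25}.

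\begin{maintheorem}\label{thm:1}
Let $m\geq-1$. If every pole of $x^{m+1}y$ is a boundary point, then
$$
\cL_mZ({\bf p};\hbar)=0.
$$
\end{maintheorem}

For $\mathfrak g>0$, the $\cyB$-periods of the $\omega_{g,n}$ and a theta function give the non-perturbative series $Z^{\rm NP}_{\mu,\nu}({\bf p};\hbar;w)$, which is recalled in \S\ref{sec:NP}.

\begin{maintheorem}\label{thm:2}
Under the hypothesis of Theorem~\ref{thm:1}, we also have
$$
\cL_mZ^{\rm NP}_{\mu,\nu}({\bf p};\hbar;w)=0.
$$
\end{maintheorem}

The hypothesis is also necessary for $\cL_mZ=0$; see Remark~\ref{rem:converse}.

\subsection{Method and earlier work}

The proof in~\cite{GZ25} works at fixed $(g,n)$.
It derives a residue identity at the critical points, uses the CohFT description of $\omega_{g,n}$ from~\cite{DOSS14} to replace $\bar z$ by $z$, and moves the residues to the boundary.
The result is then matched with the genus expansion of $\cL_mZ$, after conjugating $\cL_m$ and introducing correlators with negative indices.
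The constant term and the case $(g,n)=(1,0)$ need separate arguments, and the details for Theorem~\ref{thm:2} are omitted.

We keep from~\cite{GZ25} the idea of moving residues from the critical points to the boundary, but we sum over $(g,n)$ first.
All the arguments $z_1,\dots,z_n$ are contracted with one linear functional $\ell$, which contains both the times $p^i_k$ and the $\cyB$-cycles.
This leaves a single quadratic differential $T$ on $\Sigma$, and both theorems are the residue theorem for $x^{m+1}T/dx$.
There are no poles at $z=z_a$ to keep track of, no cases to distinguish, and no coefficients to match.
A parity count takes the place of the CohFT.

\begin{remark}
The ingredients have earlier sources; our contribution is the short route through them.
Lemma~\ref{lem:polar} and Proposition~\ref{prop:crit} are forms of the linear and quadratic loop equations of~\cite[\S4]{EO07} and~\cite{BEO15}, and we prove them directly from~\eqref{eqn:TR}.
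Functionals like $\ell$ appear in the variational formulae of~\cite{EO07}.
Orantin~\cite{Ora08}, following Alexandrov, Mironov and Morozov, wrote the loop equations in terms of the square of a current on $\Sigma$ and expanded them at the poles of $y\,dx$; see also~\cite[\S4.7.2]{EO08}.
There the times are moduli of the curve, and the derivation rests on the variational formulae and on loop equations for mixed correlators, neither of which is needed here.
Kazarian and Zograf~\cite{KZ15} used an equation summed over all $(g,n)$ in the opposite direction, to derive the recursion for dessins from Virasoro constraints.
Borot and Norbury~\cite{BN19} passed from local loop equations to Virasoro constraints for the Gromov--Witten theory of $\mathbb P^1$.
Loop equations for the non-perturbative differentials are proved in~\cite{ABDKS25}.
\end{remark}

\subsection{Outline of the paper}
We define $\ell$ and $T$ in \S\ref{sec:series}, and treat the critical points in \S\ref{sec:crit}.
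In \S\ref{sec:boundary} we compute the residues at the boundary points and prove Theorem~\ref{thm:1}.
Theorem~\ref{thm:2} is deduced in \S\ref{sec:NP}, and \S\ref{sec:example} checks the signs on the Airy curve.

\section{Generating series on the spectral curve}
\label{sec:series}
In this section, we write the descendent invariants as residues and then define the quadratic differential $T$.

\subsection{Descendents as residues}
For $2g-2+n>0$, the differential $\omega_{g,n}$ is a finite sum of products $\varphi_1(z_1)\cdots\varphi_n(z_n)$ of meromorphic $1$-forms with poles only at critical points.
This follows from~\eqref{eqn:TR} by induction: each residue involves finitely many Laurent coefficients, and the Taylor coefficients of $B(z,\cdot)$ at $z=z^\beta$ are $1$-forms of this kind.

Represent the cycles $\cyB_j$ by loops that avoid the critical and boundary points, and let $\epsilon=(\epsilon_1,\dots,\epsilon_{\mathfrak g})$ be formal variables.
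They are needed only for Theorem~\ref{thm:2}.
For a $1$-form $\varphi$, put
$$
\ell(\varphi)=\sum_i\sum_{k\geq1}\frac{p^i_k}{k}\Res_{b_i}\lambda_i^k\varphi+\sum_j\epsilon_j\oint_{\cyB_j}\varphi .
$$
We write $\ell^n$ in place of $n$ arguments of a multi-differential when $\ell$ has been applied to each of them in turn.
Statements about series in $\hbar,{\bf p},\epsilon$ are meant coefficient by coefficient.

The $\cyB$-periods of $B(z,\cdot)$ are holomorphic $1$-forms, and
$\Res_{\lambda'=\infty}\lambda'^k\,d\lambda'/(\lambda-\lambda')^2=-k\lambda^{k-1}$.
Hence $B(z,\ell)$ is holomorphic away from the boundary points, and near $b_i$,
\begin{equation}\label{eqn:B-ell}
B(z,\ell)=-\sum_{k\geq1}p^i_k\lambda_i^{k-1}d\lambda_i+\text{holomorphic}.
\end{equation}

Let $\cF({\bf p},\epsilon;\hbar)$ be the sum of those terms of
\begin{equation}\label{eqn:F}
\sum_{g,n\geq0}\frac{\hbar^{2g-2}}{n!}\,\omega_{g,n}(\ell^n)
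\end{equation}
that contain at least one variable $p^i_k$, and put $\cZ=e^{\cF}$.
This is a power series in ${\bf p}$ with coefficients in $\mathbb C[[\hbar,\epsilon]][\hbar^{-1}]$.
For $k\geq1$, the functional $\Res_{b_i}\lambda_i^k$ sends $d\lambda_i^{-l}/l$ to $\delta_{k,l}$, and it kills $\lambda_i^{l-1}d\lambda_i$ for all $l\geq0$.
So the singular terms of~\eqref{eqn:descendents} do not contribute to $\cF$, and
\begin{equation}\label{eqn:Z-cZ}
Z({\bf p};\hbar)=Z(0;\hbar)\,\cZ({\bf p},0;\hbar).
\end{equation}

\subsection{The quadratic differential}
\begin{definition}
Put
$$
V(z)=\sum_{(g,n)\neq(0,0)}\frac{\hbar^{2g}}{n!}\,\omega_{g,n+1}(z,\ell^n),\qquad
U(z,z')=\sum_{g,n\geq0}\frac{\hbar^{2g+2}}{n!}\,\omega_{g,n+2}(z,z',\ell^n),
$$
and
$$
T(z)=\big(y(z)dx(z)+V(z)\big)^2+\bigg(U(z,z')-\frac{\hbar^2\,dx(z)dx(z')}{(x(z)-x(z'))^2}\bigg)\bigg|_{z'=z}.
$$
\end{definition}
Away from the critical and boundary points, $V$ is holomorphic.
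So is the second term of $T$, because $x$ is a local coordinate there and the subtraction cancels the double pole of $\hbar^2B$.
The local expansions~\eqref{eqn:T-crit} and~\eqref{eqn:T-boundary} below show that $T$ is meromorphic on all of $\Sigma$.

\section{Residues at the critical points}
\label{sec:crit}
In this section, we read off the polar parts of the $\omega_{g,n}$ from the recursion and deduce that $x^{m+1}T/dx$ has no residue at a critical point.
Fix $z^\beta$, and take the Airy coordinate $\eta$ with $x=x(z^\beta)+\eta^2/2$, so that the involution is $\eta\mapsto-\eta$.

\begin{lemma}\label{lem:polar}
For $2g-1+n>0$, write
$$
\frac{\cR_{g,n}(z;z_{[n]})}{(y(z)-y(\bar z))\,dx(z)}=\rho(\eta)\,d\eta .
$$
Then $\rho$ is even in $\eta$, and $\omega_{g,n+1}(z,z_{[n]})-\rho(\eta)\,d\eta$ is holomorphic at $z=z^\beta$.
\end{lemma}

\begin{proof}
By symmetry, the involution preserves $\cR_{g,n}$. It changes the signs of $y(z)-y(\bar z)$ and $d\eta$, so $\rho$ is even.
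Up to terms holomorphic at $z_0=z^\beta$, we may keep only the residue at $z^\beta$ in~\eqref{eqn:TR} and replace $B$ by its double pole. What remains is
$$
\frac{d\eta_0}{2}\Res_{\eta=0}\bigg(\frac1{\eta_0-\eta}-\frac1{\eta_0+\eta}\bigg)\rho(\eta)\,d\eta .
$$
Since $\rho$ is even, this is the polar part of $\rho(\eta_0)\,d\eta_0$.
\end{proof}

\begin{proposition}\label{prop:crit}
For every $m\geq-1$, we have $\Res_{z^\beta}x^{m+1}T/dx=0$.
\end{proposition}

\begin{proof}
Define Laurent series $f$ and $P$ by
$$
V(z)=f(\eta)\,d\eta,\qquad
V(z)V(z')+U(z,z')=\bigg(P(\eta,\eta')+\frac{\hbar^2}{(\eta-\eta')^2}\bigg)d\eta\,d\eta' .
$$
The terms $B(z,\ell)$ and $B(z,z')-d\eta\,d\eta'/(\eta-\eta')^2$ are holomorphic here.
The remaining terms of $V$ and $U$ are covered by Lemma~\ref{lem:polar}, in each variable by symmetry. Therefore
\begin{equation}\label{eqn:parity}
\text{$f$ and $P$ contain no odd negative power of $\eta$ or $\eta'$.}
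\end{equation}

Next, apply $\ell$ to $z_1,\dots,z_n$ in Lemma~\ref{lem:polar}; this is allowed because the contours of $\ell$ avoid $z^\beta$.
Multiply by $\hbar^{2g}/n!$ and sum over $2g-1+n>0$.
The $\omega_{g,n+1}$ add up to $V(z)-B(z,\ell)$, and the $\cR_{g,n}$ add up to
$$
V(z)V(\bar z)+U(z,\bar z)=-\bigg(P(\eta,-\eta)+\frac{\hbar^2}{4\eta^2}\bigg)d\eta^2 .
$$
Multiplying by the denominator $(y(\eta)-y(-\eta))\,\eta\,d\eta=O(\eta^2)\,d\eta$, we obtain
\begin{equation}\label{eqn:loop}
\big(y(\eta)-y(-\eta)\big)\,\eta f(\eta)+P(\eta,-\eta)+\frac{\hbar^2}{4\eta^2}=O(\eta^2).
\end{equation}
On the other hand, the identity $\frac1{(\eta-\eta')^2}-\frac{4\eta\eta'}{(\eta^2-\eta'^2)^2}=\frac1{(\eta+\eta')^2}$ gives
\begin{equation}\label{eqn:T-crit}
\frac{T}{d\eta^2}=y(\eta)^2\eta^2+2y(\eta)\,\eta f(\eta)+P(\eta,\eta)+\frac{\hbar^2}{4\eta^2}.
\end{equation}
Subtracting~\eqref{eqn:loop} from~\eqref{eqn:T-crit}, we find
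$$
\frac{T}{d\eta^2}=\big(y(\eta)+y(-\eta)\big)\,\eta f(\eta)+\big(P(\eta,\eta)-P(\eta,-\eta)\big)+O(\eta^2).
$$
Even powers of $\eta$ arise in the first term only from monomials $\eta^a$ of $f$ with $a$ odd.
They arise in the second term only from monomials $\eta^a\eta'^b$ of $P$ with $a$ and $b$ both odd.
By~\eqref{eqn:parity} these exponents are positive, so the even part of $T/d\eta^2$ is $O(\eta^2)$.
The residue in question is the constant term of $x^{m+1}T/d\eta^2$.
As $x^{m+1}$ is an even power series in $\eta$, this term is zero.
\end{proof}

\section{Descendent Virasoro constraints}
\label{sec:boundary}
In this section, we identify the residues of $x^{m+1}T/dx$ at the boundary points with the action of $\cL_m$, and then apply the residue theorem.

\subsection{Residues at the boundary points}
Introduce the operators
$$
a^i_k=\hbar^2k\frac{\pd}{\pd p^i_k}\quad(k\geq1),\qquad a^i_{-k}=\tilde p^i_k\quad(k\geq0),
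$$
and let $\nord{a^i_ka^i_l}$ denote the product with derivatives placed on the right.
The definition of $\cL_m$ then reads
\begin{equation}\label{eqn:L-modes}
2\hbar^2\cL_m=c_m+\sum_i\frac1{r_i}\bigg(\sum_{\substack{k,l\in\mathbb Z\\ k+l=r_im}}\nord{a^i_ka^i_l}+\delta_{m,0}\,\hbar^2\,\frac{r_i^2-1}{12}\bigg).
\end{equation}

\begin{proposition}\label{prop:boundary}
For every $m\geq-1$, we have
$$
\sum_i\Res_{b_i}\frac{x^{m+1}T}{dx}=c_m-2\hbar^2\,\frac{\cL_m\cZ}{\cZ}.
$$
\end{proposition}

\begin{proof}
Fix $b=b_i$ and drop the index $i$.
Since $\Res_bd\lambda/\lambda=-1$, the coefficient of $\lambda^{-k-1}d\lambda$ in a $1$-form $\varphi$ is $-\Res_b\lambda^k\varphi$.
By symmetry, differentiating~\eqref{eqn:F} by $k\,\pd/\pd p_k$ replaces one copy of $\ell$ by $\Res_b\lambda^k$.
Thus $a_k\cF=\Res_b\lambda^k(y\,dx+V)$ for $k\geq1$.
By~\eqref{eqn:B-ell}, the polar part of $y\,dx+V$ at $b$ is $-\sum_{k\geq0}\tilde p_k\lambda^{k-1}d\lambda$.
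Together, these give
$$
y\,dx+V=-\sum_{k\in\mathbb Z}\frac{a_k\cZ}{\cZ}\,\lambda^{-k-1}d\lambda .
$$
Differentiating twice gives, in the same way,
$$
U(z,z')=\frac{\hbar^2\,d\lambda\,d\lambda'}{(\lambda-\lambda')^2}+\sum_{k,l\geq1}(a_ka_l\cF)\,\lambda^{-k-1}\lambda'^{-l-1}d\lambda\,d\lambda' .
$$
Now $\nord{a_ka_l}\cZ/\cZ$ equals $(a_k\cZ/\cZ)(a_l\cZ/\cZ)$, plus $a_ka_l\cF$ if $k,l\geq1$.
Moreover, writing $\lambda=e^s$ and $x=e^{rs}$, we have
$$
\frac{dx\,dx'}{(x-x')^2}=\frac{r^2\,ds\,ds'}{4\sinh^2(r(s-s')/2)}
=\bigg(\frac1{(s-s')^2}-\frac{r^2}{12}+O(s-s')\bigg)ds\,ds',
$$
and the same formula with $r=1$ expands $d\lambda\,d\lambda'/(\lambda-\lambda')^2$. Hence
\begin{equation}\label{eqn:T-boundary}
T=\bigg(\sum_{k,l\in\mathbb Z}\frac{\nord{a_ka_l}\cZ}{\cZ}\,\lambda^{-k-l}+\hbar^2\,\frac{r^2-1}{12}\bigg)\Big(\frac{d\lambda}{\lambda}\Big)^2 .
\end{equation}
Since $x^{m+1}/dx=\lambda^{rm}/(r\,d\lambda/\lambda)$, the residue at $b$ is $-1/r$ times the coefficient of $\lambda^{-rm}$ in the bracket.
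Summing over $i$ and comparing with~\eqref{eqn:L-modes} proves the claim.
\end{proof}

\subsection{The residue theorem}
\begin{theorem}[contains Theorem~\ref{thm:1}]\label{thm:main}
Let $m\geq-1$. If every pole of $x^{m+1}y$ is a boundary point, then $\cL_m\cZ({\bf p},\epsilon;\hbar)=0$.
In particular, $\cL_mZ({\bf p};\hbar)=0$.
\end{theorem}

\begin{proof}
Away from the critical and boundary points, $x^{m+1}T/dx$ differs from $x^{m+1}y\,(y\,dx+2V)$ by a holomorphic form.
The sum of all its residues is zero, so Propositions~\ref{prop:crit} and~\ref{prop:boundary} give
\begin{equation}\label{eqn:exact}
2\hbar^2\,\frac{\cL_m\cZ}{\cZ}=c_m+\sum_q\Res_q\,x^{m+1}y^2dx+2\sum_q\Res_q\,x^{m+1}y\,V,
\end{equation}
where $q$ runs over the poles of $y$ that are not boundary points.
By hypothesis, $x^{m+1}y$ is holomorphic at each such $q$, so the last sum vanishes.
The hypothesis also forces $x(q)=0$, and the other zeros of $x$ contribute nothing to $c_m$.
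So the first sum equals $-c_m$, and $\cL_m\cZ=0$.
The statement for $Z$ follows from~\eqref{eqn:Z-cZ}.
\end{proof}

\begin{remark}\label{rem:converse}
Equation~\eqref{eqn:exact} holds without the hypothesis, and it yields the converse of Theorem~\ref{thm:1}.
Suppose $\cL_mZ=0$.
At $\epsilon=0$, the part of~\eqref{eqn:exact} of order $\hbar^0$ and linear in ${\bf p}$ says that $\ell$ kills the $1$-form
$$
\chi(z')=\sum_q\Res_{z=q}x(z)^{m+1}y(z)B(z,z').
$$
This form is holomorphic at $b_i$, and all its Taylor coefficients there vanish, so $\chi=0$.
But $\chi$ has the same polar part at $q$ as $-d(x^{m+1}y)$.
Hence $x^{m+1}y$ has no pole at any $q$.
\end{remark}

\section{Virasoro constraints for the non-perturbative series}
\label{sec:NP}
In this section, we recall the non-perturbative series and obtain Theorem~\ref{thm:2} by substituting for $\epsilon$ in Theorem~\ref{thm:main}.

Let $\tau$ be the period matrix of $\Sigma$, let $\theta[\cmn](w|\tau')$ be the theta function with characteristic $[\cmn]$, and put
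$\nabla_w=\frac1{2\pi\sqrt{-1}}(\pd_{w_1},\dots,\pd_{w_{\mathfrak g}})$.
The series $Z^{\rm NP}_{\mu,\nu}$ of~\cite[\S4.1]{GZ25}, which goes back to~\cite{EM11,GJZ23}, is obtained by letting an exponential act on the theta function.
In the exponent, $n_1$ arguments of $\omega_{g,n_1+n_2}$ are expanded at the boundary and paired with ${\bf p}$.
The other $n_2$ are integrated over the $\cyB$-cycles and paired with $\nabla_w$, and the term has weight $\hbar^{2g-2+n_2}/(n_1!\,n_2!)$.
By the binomial formula, this means
$$
Z^{\rm NP}_{\mu,\nu}({\bf p};\hbar;w)=\exp\bigg(\sum_{g,n\geq0}\frac{\hbar^{2g-2}}{n!}\,\omega_{g,n}(\ell^n)\Big|_{\epsilon=\hbar\nabla_w}\bigg)\,\theta[\cmn](w|\tau')\bigg|_{\tau'=0}.
$$

Consider the terms of the exponent that do not involve ${\bf p}$.
The double period of $B$ replaces $\tau'$ by $\tau'+\tau$, which is what allows $\tau'=0$.
The period of $y\,dx$, if it is included, translates $w$.
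All the others have positive order in $\hbar$.
These terms therefore turn the theta function into a series $\Theta(\hbar;w)$ that is independent of ${\bf p}$.
The rest of the exponent is $\cF({\bf p},\hbar\nabla_w;\hbar)$, so
$$
Z^{\rm NP}_{\mu,\nu}({\bf p};\hbar;w)=\cZ({\bf p},\hbar\nabla_w;\hbar)\,\Theta(\hbar;w).
$$

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The substitution $\epsilon=\hbar\nabla_w$ is a ring homomorphism from $\mathbb C[[\hbar,\epsilon]][\hbar^{-1}]$ to $\mathbb C[\nabla_w]((\hbar))$.
It commutes with $\cL_m$, which involves only ${\bf p}$ and $\hbar$.
By Theorem~\ref{thm:main},
\[
\cL_mZ^{\rm NP}_{\mu,\nu}=(\cL_m\cZ)({\bf p},\hbar\nabla_w;\hbar)\,\Theta(\hbar;w)=0.\qedhere
\]
\end{proof}

\section{Example}
\label{sec:example}
We check the signs on the Airy curve $(\mathbb P^1,\ x=z^2,\ y=z)$.
It has one boundary point, with $r=2$ and $\lambda=z$, and the only non-zero $v_k$ is $v_3=2$.
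Lemma~\ref{lem:polar} gives
$$
\omega_{0,3}=-\frac{dz_1dz_2dz_3}{2z_1^2z_2^2z_3^2},\qquad \omega_{1,1}=-\frac{dz}{16z^4},\qquad\text{so}\qquad
\log Z=\frac{p_1^3}{12\hbar^2}+\frac{p_3}{48}+\cdots .
$$
The operators begin with $\cL_{-1}=\frac{p_1^2}{4\hbar^2}-\frac{\pd}{\pd p_1}+\cdots$ and $\cL_0=\frac1{16}-3\frac{\pd}{\pd p_3}+\cdots$.
The coefficient of $p_1^2/\hbar^2$ in $\cL_{-1}Z/Z$ is $\frac14-\frac3{12}=0$, and the constant term of $\cL_0Z/Z$ is $\frac1{16}-\frac3{48}=0$, as Theorem~\ref{thm:1} requires.

\end{document}
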